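# Mazur's main conjecture at Eisenstein primes via cyclotomic units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/\mathbb Q$ be an elliptic curve with good reduction at an odd prime $p$ and with $E[p]$ reducible. Mazur's main conjecture for $E$ at $p$ was proved by Castella, Grossi and Skinner when $a_p\not\equiv1\pmod p$, and by Keller and Yin in general. We give a short proof that stays over $\mathbb Q$ and needs no condition on $a_p$.

By computing tame symbols at the cusps, we show that Kato's zeta element is congruent modulo $p$ to a Kubota–Leopoldt function times a system of cyclotomic units. The conjecture then follows from Kato's divisibility and the theorems of Mazur–Wiles and Ferrero–Washington.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve of conductor $N$ with good ordinary reduction at an odd prime $p$. Write $\Gamma$ for the Galois group of the cyclotomic $\mathbb Z_p$-extension $\mathbb Q_\infty/\mathbb Q$, and put $\Lambda=\mathbb Z_p[[\Gamma]]$. Mazur's main conjecture [Ma, MSD] relates the Pontryagin dual $\mathfrak X(E)$ of $\mathrm{Sel}_{p^\infty}(E/\mathbb Q_\infty)$ to the $p$-adic $L$-function of Mazur and Swinnerton-Dyer:
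$$\mathrm{ch}\,\mathfrak X(E)=(\mathcal L_p(E)).\tag{MC}$$

The prime $p$ is called *Eisenstein* if $E[p]$ is reducible. An odd Eisenstein prime of good reduction is always ordinary, and
$$E[p]^{ss}=\mathbb F_p(\phi)\oplus\mathbb F_p(\omega\phi^{-1}),$$
where $\omega$ is the mod $p$ cyclotomic character. We label the characters so that $\phi$ is unramified at $p$.

**Theorem A.** *Let $p>2$ be an Eisenstein prime of good reduction for $E/\mathbb Q$. Then $\mathfrak X(E)$ is $\Lambda$-torsion and (MC) holds.*

Kato [Ka] showed that $\mathfrak X(E)$ is torsion and that $\mathrm{ch}\,\mathfrak X(E)$ divides $\mathcal L_p(E)$ in $\Lambda[1/p]$. Greenberg and Vatsal [GV] proved (MC) for odd $\phi$. For even $\phi$ the $\mu$-invariants can be positive, and their method does not apply. The main theorem of Castella–Grossi–Skinner [CGS] is Theorem A, for both parities, under the hypothesis $\phi|_{G_p}\ne1,\omega$. Keller and Yin [KY] removed this hypothesis by extending the same method (see [LY, Thm. 3.2.1]). We know of no other proof for even $\phi$.

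Those proofs pass to an imaginary quadratic field. There they establish an anticyclotomic main conjecture, using Heegner point Kolyvagin systems and Rubin's main conjecture. They return to $\mathbb Q_\infty$ through Beilinson–Flach classes in a CM Hida family and a second Euler system argument.

None of this is needed here. Our deep inputs are Kato's divisibility and reciprocity law, and the theorems of Mazur–Wiles [MW] and Ferrero–Washington [FW]. We do not recover the anticyclotomic results of [CGS].

### 1.1. Ideas of the proof

Lift $\phi$ to $\mathbb Z_p^\times$ by the Teichmüller map, and let $\varepsilon$ be the $p$-adic cyclotomic character. Let $\theta$ be the even one of $\phi$ and $\varepsilon\phi^{-1}$, and put $U=\mathbb Z_p(\varepsilon\theta^{-1})$. Thus $E[p]$ has the even constituent $\mathbb F_p(\theta)$ and the odd constituent $U/p$.

The Iwasawa cohomology of $\mathbb Z_p(\theta)$ is governed by a Kubota–Leopoldt function $\mathcal L_\theta$. That of $U$ is governed by a class of cyclotomic units $\mathbf c_\theta\in\mathbf H^1(U)$. We show that Kato's class is congruent to their product. In the statement, $\mathrm{Col}$ is the Coleman map, $\mathcal P$ is a product of Euler factors (see §§2–3), and a bar denotes reduction modulo $p$.

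**Theorem B.** *After replacing $E$ by an isogenous curve, there are $z\in\mathbf H^1(T_pE)$ and $h_E,h_\theta\in\Lambda$ with the following properties.*

1. *$h_E\equiv h_\theta\not\equiv0\pmod p$, and $h_\theta\mathcal L_\theta\in\Lambda$.*
2. *$\mathrm{Col}(z)=h_E\,\mathcal P\,\mathcal L_p(E)$ up to a unit.*
3. *Put $x=h_\theta\mathcal L_\theta\,\mathbf c_\theta$. If $\phi$ is odd, an injection $U/p\to E[p]$ carries $\bar x$ to $\bar z$. If $\phi$ is even, a surjection $E[p]\to U/p$ carries $\bar z$ to $\bar x$.*

Theorem A follows by comparing Euler characteristics modulo $p$. The value of the $\mu$-invariant plays no role.

The shape of $x$ is easy to explain. Kato's classes are symbols of two Siegel units, and the tame symbol of such a pair at a cusp is a Bernoulli number times a cyclotomic unit. The cusps of a modular curve of level prime to $p$ carry the character $\phi$, so this computation settles the case of odd $\phi$.

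When $\phi$ is even, $U$ is carried instead by the *loops* around the cusps, which have no boundary. The new step is to add full level structure at $p$. At infinite level, a nonzero multiple of each loop lifts to a cycle $(n-1)\delta$, where $n\in\mathrm{SL}_2(\mathbb Z_p)$ is unipotent and $\delta$ joins two cusps fixed by $n$. The same tame symbol formula, applied to $\delta$, then evaluates Kato's class on the loop.

### 1.2. Relation to earlier work

Turning Kato's divisibility into an equality by an imprimitive congruence is the strategy of [GV]. Congruences between zeta elements are used in this way, for irreducible residual representations, in [KLP] and [Na].

Maps from modular symbols to Beilinson–Kato elements are due to Goncharov [Go], Brunault [Br] and Fukaya–Kato [FK], who also study them at the cusps. They were placed on completed homology by Nakamura [Na] and Colmez–Wang [CW]. Our §4.1 follows [BPPS], and the operator that clears denominators in §4.2 comes from Sharifi–Venkatesh [SV].

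Other Eisenstein relations between Kato classes and circular units appear in [RR] and [PRW]. Lemma 5.1.1 is an argument of the kind used by Vatsal [Va], and the descent from infinite level in §5.3 is as in [Em].

### 1.3. Outline

Sections 2 and 3 collect known results. Section 4 constructs the zeta map and computes its residues. Theorem B is proved in Section 5 and Theorem A in Section 6.

## 2. $p$-adic $L$-functions

Let $f=\sum a_nq^n$ be the newform of $E$, let $T=T_pE$, and let $S$ be the set of primes dividing $Np$. Fix a prime $\ell\ne p$ with $\ell\equiv1\pmod{N^2}$. Fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$. We use the roots of unity $\zeta_n=e^{2\pi i/n}$ to identify the groups $\mathbb Z_p(1)$ and $U$ with $\mathbb Z_p$.

The letter $M$ always denotes an integer $N^2p^r$ with $r\ge1$. Put
$$\mathcal G_M=(\mathbb Z/M)^\times=\mathrm{Gal}(\mathbb Q(\mu_M)/\mathbb Q),\qquad\mathcal G=\varprojlim\mathcal G_M.$$
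The conductor of $\phi$ divides $N$, so $\phi$, $\varepsilon$ and $\theta$ are characters of $\mathcal G$. Let $\sigma:a\mapsto\sigma_a$ be the projection $\mathcal G\to\Gamma\subset\Lambda^\times$.

For a finitely generated $\mathbb Z_p$-module $B$ with a continuous $G_{\mathbb Q,S}$-action, put
$$\mathbf R(B)=R\Gamma\bigl(G_{\mathbb Q,S},B\otimes\Lambda(\sigma^{-1})\bigr).$$
Its cohomology groups $\mathbf H^i(B)$ are the Iwasawa cohomology groups along $\mathbb Q_\infty$. They are finitely generated over $\Lambda$ and vanish for $i\ne1,2$. Hence $\mathbf H^1$ is left exact, and $\mathbf H^1(B)$ has no $p$-torsion if $B$ has none.

We write $\mathrm H^i$ for the continuous cohomology of $G_{\mathbb Q,S\cup\{\ell\}}$. Universal norms are unramified at $\ell$, so $\mathbf H^1(B)=\mathrm H^1(B\otimes\Lambda(\sigma^{-1}))$.

### 2.1. The elliptic curve

Let $\omega_E$ be a Néron differential, $\delta_E^+$ a generator of $H_1(E,\mathbb Z)^+$, and $\Omega_E^+=\int_{\delta_E^+}\omega_E$. Let $\alpha_p$ be the unit root of $X^2-a_pX+p$. The element $\mathcal L_p(E)\in\Lambda[1/p]$ of [MSD] is characterized by
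$$\chi(\mathcal L_p(E))=\alpha_p^{-r}\,\mathfrak g(\chi)\,\frac{L(E,\bar\chi,1)}{\Omega_E^+}\tag{2.1}$$
for characters $\chi$ of $\Gamma$ of conductor $p^r>1$, where $\mathfrak g(\chi)$ is the Gauss sum. Put
$$\mathcal P=\prod_{m\mid N,\ m\text{ prime}}(1-a_mm^{-1}\sigma_m^{-1}).$$
Then $\mathcal P\mathcal L_p(E)$ interpolates the values $L_S(E,\bar\chi,1)$, in which the Euler factors at $S$ are omitted.

### 2.2. Bernoulli numbers and cyclotomic units

Let $\mathbb B_2$ be the periodic second Bernoulli function. Put
$$\beta_M=\frac M4\sum_{a\in\mathcal G_M}\mathbb B_2\Bigl(\frac aM\Bigr)[a],\qquad\mathbf c_M=\sum_{b\in\mathcal G_M}(1-\zeta_M^b)\otimes[b].$$
Kummer theory makes $\mathbf c_M$ a class in $\mathrm H^1(\mathbb Z_p[\mathcal G_M](1))$. As $M$ grows these elements form compatible systems $\beta$ and $\mathbf c$, and $(\ell^2-[\ell]^{-1})\beta\in\mathbb Z_p[[\mathcal G]]$.

Define characters $\mathcal G\to\Lambda^\times$ by
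$$\rho_1=\theta\varepsilon^{-2}\sigma^{-1},\qquad\rho_2=\theta^{-1}\sigma^{-1},$$
and set
$$\mathcal L_\theta=\rho_1(\beta)\in\mathrm{Frac}\,\Lambda,\qquad\mathbf c_\theta=\rho_2(\mathbf c)\in\mathrm H^1(\Lambda(\rho_2)(1))=\mathbf H^1(U).$$
So $\mathcal L_\theta$ is the $S$-imprimitive Kubota–Leopoldt function. Where $\rho_1$ specializes to a character $\psi$ of finite order, its value is $-\frac12L_S(\psi,-1)$.

## 3. Selmer groups

### 3.1. Euler characteristics

For $y\in\mathbf H^1(B)$, let $\mathbf R(B,y)$ be the cone of the map $\Lambda[-1]\to\mathbf R(B)$ given by $y$. If $y$ is not torsion, its cohomology is $\mathbf H^1(B)/\Lambda y$ in degree $1$ and $\mathbf H^2(B)$ in degree $2$. For a complex $\mathbf R$ with torsion cohomology, put $\mathrm{ch}\,\mathbf R=\prod_i(\mathrm{ch}\,H^i(\mathbf R))^{(-1)^i}$.

**Lemma 3.1.1.** *Let $\mathbf R$ be a complex whose total cohomology is finitely generated over $\Lambda$. This cohomology is finitely generated over $\mathbb Z_p$ if and only if $\overline{\mathbf R}=\mathbf R\otimes^{\mathbb L}_{\mathbb Z_p}\mathbb F_p$ has finite cohomology. In that case*
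$$\mu(\mathrm{ch}\,\mathbf R)=0,\qquad\lambda(\mathrm{ch}\,\mathbf R)=\sum_i(-1)^i\dim_{\mathbb F_p}H^i(\overline{\mathbf R}).$$

*Proof.* Use Nakayama's lemma and the exact sequences $0\to H^i(\mathbf R)/p\to H^i(\overline{\mathbf R})\to H^{i+1}(\mathbf R)[p]\to0$. ∎

### 3.2. The elliptic curve

**Theorem 3.2.1.**

(a) *$\mathfrak X(E)$ is torsion, and $\mathrm{ch}\,\mathfrak X(E)$ divides $\mathcal L_p(E)$ in $\Lambda[1/p]$.*

(b) *The validity of (MC) depends only on the isogeny class of $E$.*

(c) *There is a $\Lambda$-linear injection $\mathrm{Col}:\mathbf H^1(T)\to\Lambda$ such that, for $\chi$ of conductor $p^r>1$,*
$$\chi(\mathrm{Col}(z))=\alpha_p^{-r}\,\mathfrak g(\chi)\sum_{s\in\Gamma/\Gamma^{p^{r-1}}}\bar\chi(s)\exp^*_{\omega_E}(s\,z_{r-1}).\tag{3.1}$$
*Here $z_{r-1}$ is the component of $z$ in the layer of degree $p^{r-1}$. For every $z\neq0$,*
$$\mathrm{ch}\,\mathbf R(T,z)=\mathrm{ch}\,\mathfrak X(E)\cdot\bigl(\mathcal P/\mathrm{Col}(z)\bigr).\tag{3.2}$$

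*Proof.* Part (a) is [Ka, Thm. 17.4], and (b) is in [PR, Appendice].

The local Coleman map satisfies (3.1) and identifies the singular quotient $\mathbf H^1_{/f}(\mathbb Q_p,T)$ with an ideal of finite index in $\Lambda$ ([Ka, Prop. 17.11], [Ru, Appendix]). Poitou–Tate duality gives an exact sequence (cf. [Ka, §17.13])
$$\mathbf H^1(T)\to\mathbf H^1_{/f}(\mathbb Q_p,T)\to\mathfrak X(E)\to\mathbf H^2(T)\to\bigoplus_{m\in S}\mathbf H^2(\mathbb Q_m,T),$$
whose last map has finite cokernel. The first map is injective by (a), because $\mathbf H^1(T)$ is torsion-free of rank one [Ka, Thm. 12.4]. In the last term the summand at $p$ is finite, and the others contribute the characteristic ideal $(\mathcal P)$. This gives (3.2). ∎

### 3.3. Dirichlet characters

**Theorem 3.3.1** (Ferrero–Washington, Mazur–Wiles). *The cohomology of $\mathbf R(\mathbb Z_p(\theta))$ and of $\mathbf R(U,\mathbf c_\theta)$ is finitely generated over $\mathbb Z_p$, and*
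$$\mathrm{ch}\,\mathbf R(\mathbb Z_p(\theta))=(\mathcal L_\theta),\qquad\mathrm{ch}\,\mathbf R(U,\mathbf c_\theta)=(1).$$

*Proof.* Twisting by a character of $\Gamma$, we may assume that $\theta$ has order dividing $p-1$. The equalities are then the two usual forms of the main conjecture [MW]. The first concerns odd class groups, and the second compares even class groups with units modulo cyclotomic units. For the cohomological formulation, which includes $\theta=1$, see [HK, §4] or [BG, Thm. 6.1].

A prime $m\mid N$ at which $\theta$ is unramified multiplies $\mathrm{ch}\,\mathbf H^2$ by the same Euler factor as it multiplies $\mathcal L_\theta$, respectively $\mathbf c_\theta$. These factors are nonzero modulo $p$, so finite generation follows from [FW]. ∎

## 4. Beilinson–Kato classes

### 4.1. Siegel units and modular symbols

Put $W=(\mathbb Q/\mathbb Z)^2$. Let $Y(M)$ be the curve over $\mathbb Q$ classifying elliptic curves $A$ with an isomorphism $\alpha:W[M]\simeq A[M]$. Let $X(M)$ be its compactification and $C_M$ its set of geometric cusps. Identities between units or symbols are read after tensoring with $\mathbb Q$ and passing to a sufficiently high level, and are written additively.

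For $w\neq0$, the Siegel unit $g_w$ of [Ka, §1] depends only on $(A,\alpha(w))$. On the Tate curve, write $\alpha(w)=t=q^y\zeta$ with $0\le y<1$ and $\zeta$ a root of unity. Then
$$g_w=q^{\mathbb B_2(y)/2}\prod_{n\ge0}(1-q^nt)\prod_{n\ge1}(1-q^nt^{-1}).\tag{4.1}$$
We have $g_{-w}=g_w$. If $\Phi\subset W$ is a finite subgroup not containing $w$, then $\sum_{s\in\Phi}g_{w+s}$ is the Siegel unit of $(A/\alpha(\Phi),\alpha(w))$. For $\Phi=W[n]$ this sum is $g_{nw}$. We call these the distribution relations.

Put
$$H_M=H^1_{\text{ét}}\bigl(Y(M)_{\overline{\mathbb Q}},\mathbb Z_p(1)\bigr)=H_1\bigl(X(M)(\mathbb C),C_M;\mathbb Z_p\bigr).$$
The Chern class and the Hochschild–Serre spectral sequence attach to a symbol of two units a class in $\mathrm H^1(H_M(1))$, which we denote in the same way.

A basis $P=\binom uv$ of $W[M]$ gives a map from the upper half-plane to $Y(M)(\mathbb C)$, by
$$A=\mathbb C/(\mathbb Z\tau+\mathbb Z),\qquad\alpha(u)=\tau/M,\qquad\alpha(v)=1/M.$$
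The image for the standard basis is the *standard component*. These maps identify $H_M$ with the $\mathrm{SL}_2(\mathbb Z)$-coinvariants of $\mathrm{Div}^0(\mathbb P^1(\mathbb Q))\otimes\mathbb Z_p[\text{bases}]$. The Manin symbols $[u,v]=\{0,\infty\}\otimes P$ generate $H_M$.

An element $k\in\mathrm{GL}_2(\mathbb Z/M)$ acts by pullback along $\alpha\mapsto\alpha k$, so $kg_w=g_{kw}$ and $k[u,v]=[ku,kv]$. We write $\langle m\rangle$ for the scalar $m$. For a prime $m\nmid M$, let $T_m$ be pullback along the correspondence that divides $A$ by its subgroups of order $m$. On homology this is pushforward along the transpose, so
$$T_m[u,v]=\sum_\xi\xi\{0,\infty\}\otimes\xi P,$$
where $\xi$ runs over the integer matrices of determinant $m$ modulo $\mathrm{SL}_2(\mathbb Z)$ on the left.

**Proposition 4.1.1.** *The rule $[u,v]\mapsto\{g_u,g_v\}$ defines a linear map $z_M:H_M\to\mathrm H^1(H_M(1))\otimes\mathbb Q$. It commutes with $\mathrm{GL}_2(\mathbb Z/M)$, with the $T_m$, and with the trace from level $Mp$ to level $M$.*

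*Proof.* We use the three-term relation
$$\{g_a,g_b\}+\{g_b,g_c\}+\{g_c,g_a\}=0\qquad(a+b+c=0,\ \ a,b,c\neq0)\tag{4.2}$$
in $K_2\otimes\mathbb Q$. It is proved from Steinberg relations in [Br, Thm. 4.1], and by Goncharov's method in [BPPS].

Let $P\in W^2$ generate a non-cyclic group. For a nonsingular integer matrix $\xi$, put
$$\Psi(\xi\{0,\infty\},P)=\sum_{\xi\binom st=P}\{g_s,g_t\}.$$
By the distribution relations this depends only on the pair of cusps $(\xi0,\xi\infty)$, and it is antisymmetric in them. It is additive on the triple $(0,1,\infty)$ by (4.2). Summing over the preimages of $P$ under $\xi$, it is additive on $(\xi0,\xi1,\xi\infty)$, hence on every triple. So $\Psi(\cdot,P)$ is a homomorphism on $\mathrm{Div}^0(\mathbb P^1(\mathbb Q))$. As $\Psi$ is $\mathrm{SL}_2(\mathbb Z)$-invariant, it defines $z_M$.

Equivariance under $\mathrm{GL}_2(\mathbb Z/M)$ is clear. The trace from level $Mp$ sums over all $(u',v')$ with $(pu',pv')=(u,v)$, so it is handled by the distribution relations.

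Finally, $z_M(T_m[u,v])$ and $T_m\{g_u,g_v\}$ are both sums of terms $\{g_{u+s},g_{v+t}\}$ with $s,t\in W[m]$. In the first, $(s,t)$ runs over the kernels of the $m+1$ matrices $\xi$. In the second, it runs over $\Phi\times\Phi$ for the $m+1$ subgroups $\Phi$ of order $m$. In both, $(0,0)$ occurs $m+1$ times, every other linearly dependent pair occurs once, and no independent pair occurs. ∎

### 4.2. An integral zeta map

Put $\eta=\ell^3-\ell T_\ell+\langle\ell\rangle$.

**Lemma 4.2.1.** *Every $\eta z_M(\gamma)$ lifts to $\mathrm H^1(H_M(1))$, and $\eta$ kills the torsion of this group.*

*Proof.* For $0\ne w\in W[M]$ and a subgroup $\Phi\subset W$ of order prime to $6M$, put
$$\vartheta_\Phi(w)=|\Phi|\,g_w-\sum_{s\in\Phi}g_{w+s}.$$
This comes from a true unit on the cover of $Y(M)$ that records $\alpha(\Phi)$. Indeed, it is the value at $\alpha(w)$ of the norm-invariant function on $A$ with divisor $|\Phi|(0)-\alpha(\Phi)$. That function is constructed in [Ka, Prop. 1.3] for $\Phi=W[c]$, and the construction is the same for any such $\Phi$.

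Let $\Phi$ run over the subgroups of order $\ell$. Expanding, and using $\sum_\Phi\sum_{s\in\Phi}g_{w+s}=g_{\ell w}+\ell g_w$, we find
$$\eta\{g_u,g_v\}=\{\vartheta_{W[\ell]}(u),\vartheta_{W[\ell]}(v)\}-\ell\sum_\Phi\{\vartheta_\Phi(u),\vartheta_\Phi(v)\}.$$
The first term is a symbol of true units, and the sum is the trace of one. This proves the first claim.

The torsion of $\mathrm H^1(H_M(1))$ is a quotient of $\mathrm H^0(H_M(1)\otimes\mathbb Q_p/\mathbb Z_p)$. On $H_M(1)$, the geometric Frobenius $F$ at $\ell$ satisfies the Eichler–Shimura relation $\ell^3F^2-\ell T_\ell F+\langle\ell\rangle=0$. Setting $F=1$ gives the second claim. ∎

Define $Z_M(\gamma)$ to be $\eta$ times any lift of $\eta z_M(\gamma)$. By the lemma this does not depend on the lift. So $Z_M$ is linear and has all the compatibilities of Proposition 4.1.1. Putting $\mathcal H=\varprojlim H_M$, we obtain a continuous map
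$$Z:\mathcal H\to\mathrm H^1(\mathcal H(1)).$$

### 4.3. Residues at the cusps

The $M$-torsion of the Tate curve is an extension of $\frac1M\mathbb Z/\mathbb Z$ by $\mu_M$. A cusp of $X(M)$ is therefore a pair $(\nu,\iota)$, taken up to sign, with $\nu:W[M]\twoheadrightarrow\frac1M\mathbb Z/\mathbb Z$ and $\iota:\ker\nu\simeq\mu_M$. Let $\mathcal G^2$ act by
$$(a,b)(\nu,\iota)=(a\nu,\iota^b).$$
Then $(1,b)$ is the Galois action of $b$, and $(a,a)=\langle a\rangle^{-1}$. *Thus the action of $\mathcal G^2$ is generated by the Galois group and the scalars.*

Among the isogenies of degree $\ell$ onto the Tate curve, one is the identity on $\mathbb G_m$ and $\ell$ are the $\ell$-th power map. Hence $T_\ell$ acts on $\mathbb Z_p[C_M]$ as $(\ell^{-1},1)+\ell\,(1,\ell^{-1})$, and
$$\eta=\bigl(\ell^2-(\ell^{-1},1)\bigr)\bigl(\ell-(1,\ell^{-1})\bigr).\tag{4.3}$$
Place $\beta$ on the first factor of $\mathcal G^2$ and $\mathbf c$ on the second. By (4.3), $\eta\beta$ is integral, so we have a class
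$$\Theta=\eta^2\beta\,\mathbf c\in\mathrm H^1\bigl(\mathbb Z_p[[\mathcal G^2]](1)\bigr).$$
For an element $y$ of a $\mathbb Z_p[[\mathcal G^2]]$-module, let $\Theta y$ be the image of $\Theta$ under $g\mapsto gy$. Put $\mathcal C=\varprojlim\mathbb Z_p[C_M]$, and let $\partial:\mathcal H\to\mathcal C$ be the boundary map.

**Proposition 4.3.1.** *For all $\gamma\in\mathcal H$ we have $\partial Z(\gamma)=\Theta\,\partial\gamma$ in $\mathrm H^1(\mathcal C(1))$.*

*Proof.* The boundary of a symbol is the Kummer class of its tame symbol. We normalize the sign of the Chern class so that the boundary of $\{g_u,g_v\}$ at a cusp is
$$\mathrm{ord}(g_u)\,\mathrm{lc}(g_v)-\mathrm{ord}(g_v)\,\mathrm{lc}(g_u),$$
with orders and leading coefficients taken in $q^{1/M}$. By (4.1), $\mathrm{ord}(g_w)=\frac M2\mathbb B_2(\nu(w))$. Up to roots of unity, $\mathrm{lc}(g_w)$ is $1-\iota(w)$ if $\nu(w)=0$, and is trivial otherwise.

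The path $[u,v]$ ends at the cusp $y$ with $\nu(u)=1/M$, $\nu(v)=0$ and $\iota(v)=\zeta_M$. The cusps with $\nu(v)=0$ are the $(a,b)y$, each obtained twice. At $(a,b)y$ the first term above is $1-\zeta_M^b$ with exponent $\frac M2\mathbb B_2(a/M)$. So the first terms add up to $\beta_M\mathbf c_My$. The second terms are treated in the same way, using the reversed path $[v,-u]$. Therefore
$$\partial z_M(\gamma)=\beta_M\mathbf c_M\,\partial\gamma.$$

After multiplying by $\eta$, this is an identity between integral classes up to torsion. The second factor in (4.3) kills $\mathrm H^0(\mathbb Z_p[C_M](1)\otimes\mathbb Q_p/\mathbb Z_p)$, and hence that torsion. Multiplying by $\eta$ once more gives the result. ∎

### 4.4. The reciprocity law

Put $Y=Y_1(N^2)$, $X=X_1(N^2)$, $J=\mathrm{Jac}(X)$ and
$$H=H^1_{\text{ét}}(Y_{\overline{\mathbb Q}},\mathbb Z_p(1))=H_1(X(\mathbb C),\text{cusps};\mathbb Z_p)\supset T_pJ.$$
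The operator $T_\ell-\ell-1$ maps $H$ into $T_pJ$. By the Weil bound it is injective on $T_pJ$.

The point $\alpha(0,1/N^2)$ makes the curves $Y(M)$ a Galois tower over $Y$. Its group $\Delta$ is the stabilizer of $(0,1/N^2)$ in $\varprojlim\mathrm{GL}_2(\mathbb Z/M)$. The standard components form a tower with group
$$\Delta^\circ=\ker(\det:\Delta\twoheadrightarrow\mathcal G)\simeq\mathbb Z/N^2\times\mathrm{SL}_2(\mathbb Z_p).$$
Let $\mathcal H^\circ\subset\mathcal H$ be the part supported on the standard components. The description by modular symbols shows that pushforward $\gamma\mapsto\gamma_Y$ identifies $H$ with the $\Delta^\circ$-coinvariants of $\mathcal H^\circ$.

The Weil pairing labels the components by $\mathcal G$, the standard one having label $1$. Put $\kappa=(\varepsilon\sigma)^{-1}$. Pushing forward, with weight $\kappa(a)$ on the component labelled $a$, gives a Galois-equivariant map
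$$\mathrm{pr}:\mathcal H\to H\otimes\Lambda(\kappa).$$
Since $\Lambda(\kappa)(1)=\Lambda(\sigma^{-1})$, it induces a map $\mathrm H^1(\mathcal H(1))\to\mathbf H^1(H)$. Tracking the Weil pairing gives, for $k\in\Delta$,
$$\mathrm{pr}\circ k=\kappa(\det k)^{-1}\mathrm{pr},\quad\mathrm{pr}\circ T_m=\kappa(m)^{-1}T_m\circ\mathrm{pr},\quad\mathrm{pr}\circ\langle m\rangle=\kappa(m)^{-2}\langle m\rangle\circ\mathrm{pr}.\tag{4.4}$$
So $\mathrm{pr}\circ Z$ is $\Delta^\circ$-invariant, and its restriction to $\mathcal H^\circ$ descends to
$$Z_Y:H\to\mathbf H^1(H).$$
Put $T_m'=kT_m$, where $k\in\Delta$ has determinant $m^{-1}$. Then $T_m'$ preserves $\mathcal H^\circ$, commutes with $Z$, and satisfies $\mathrm{pr}\circ T_m'=T_m\circ\mathrm{pr}$. Hence $Z_Y$ commutes with $T_m$.

Let $\pi:J\to E$ be any homomorphism over $\mathbb Q$. It extends to the map $\pi\circ(T_\ell-\ell-1)/(a_\ell-\ell-1)$ from $H$ to $T\otimes\mathbb Q$, which we also call $\pi$. By (4.4), $\pi\circ\mathrm{pr}\circ\eta^2=h_E\,\pi\circ\mathrm{pr}$, where
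$$h_E=\ell^4(\sigma_\ell^2-a_\ell\sigma_\ell+\ell)^2.$$

**Theorem 4.4.1** (Kato). *For $\gamma\in H$,*
$$\mathrm{Col}(\pi Z_Y(\gamma))=\pm(\pi\gamma\cdot\delta_E^+)\,h_E\,\mathcal P\,\mathcal L_p(E),$$
*where the dot is the intersection pairing and the sign is independent of $\gamma$.*

*Proof.* For $\xi\in\mathrm{SL}_2(\mathbb Z)$, let $u,v$ be the rows of $\xi/M$. As $M$ varies, the symbols $[u,v]$ define an element $\gamma_\xi\in\mathcal H^\circ$. The images of these elements generate $H$, so we may take $\gamma=(\gamma_\xi)_Y$.

Choose $c,d>1$ prime to $6p$ and congruent to $1$ modulo $N^2$. Let ${}_cg_w=c^2g_w-g_{cw}$ be Kato's true units. Let $y\in\mathbf H^1(H)$ be the image under $\mathrm{pr}$ of the norm-compatible system $\{{}_cg_u,{}_dg_v\}$. By construction [Ka, §8], its layers are the corestrictions of Kato's classes ${}_{c,d}z^{(p)}_{1,N^2,p^r}(2,1,1,\xi,S)$.

Put $e=(c^2-c\sigma_c)(d^2-d\sigma_d)$. Pushed forward by $\pi$, Theorems 5.6 and 9.6 of [Ka] state that
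$$\sum_s\bar\chi(s)\exp^*_{\omega_E}(s\,\pi y_{r-1})=\pm\chi(e)\,(\pi\gamma\cdot\delta_E^+)\,\frac{L_S(E,\bar\chi,1)}{\Omega_E^+}$$
for $\chi$ as in (3.1). By (2.1) and (3.1), this means $\mathrm{Col}(\pi y)=\pm e\,(\pi\gamma\cdot\delta_E^+)\,\mathcal P\mathcal L_p(E)$.

Let $k_1,k_2\in\Delta$ send $(u,v)$ to $(cu,v)$ and $(u,dv)$ respectively. By the definition of $Z$,
$$(c^2-k_1)(d^2-k_2)Z(\gamma_\xi)=\eta^2\{{}_cg_u,{}_dg_v\}.$$
Applying $\pi\circ\mathrm{pr}$ and (4.4) gives $e\,\pi Z_Y(\gamma)=h_E\,\pi y$. Now apply $\mathrm{Col}$ and cancel $e\ne0$. ∎

## 5. Eisenstein congruences

In this section we prove Theorem B. By (4.3), the character $\rho_1\times\rho_2$ of $\mathcal G^2$ sends $\eta^2$ to
$$h_\theta=\ell^4(\sigma_\ell-1)^2(\sigma_\ell-\ell)^2.$$
It therefore sends $\Theta$ to $x=h_\theta\mathcal L_\theta\mathbf c_\theta$. Part (1) of Theorem B holds because $a_\ell\equiv\ell+1\pmod p$, $\sigma_\ell\ne1$, and $\eta\beta$ is integral.

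Let $(1,b)$ act on $U\otimes\Lambda(\kappa)$ through the Galois action, and let $(a,a)$ act by $\kappa(a)^2$, as in (4.4). Since $\varepsilon\theta^{-1}\kappa=\rho_2$ and $\kappa^2=\rho_1\rho_2$, the group $\mathcal G^2$ then acts through $\rho_1\times\rho_2$. Hence
$$\Theta y=y\cdot x\qquad\text{for }y\in U\otimes\Lambda(\kappa)=\Lambda.\tag{5.1}$$

### 5.1. A modular unit

The form $f_N=\sum_{(n,N)=1}a_nq^n$ is a rational combination of the $f(d\tau)$ with $d\mid N$. So some morphism $X\to E$ pulls $\omega_E$ back to a nonzero multiple of $f_N\,dq/q$. **Replace $E$ by its image in $J$** under the induced map on $\mathrm{Pic}^0$.

Now $T\subset T_pJ\subset H$, and $H/T$ is torsion-free. From here on, $\pi:J\to E$ denotes the dual of the inclusion. It is surjective on Tate modules, and $\pi^*\omega_E$ is a multiple of $f_N\,dq/q$.

Let $\mathcal O=\mathbb Z_p[\mu_{N^2}]$, which is unramified over $\mathbb Z_p$, and put
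$$\hat\phi(b)=\frac1N\sum_{j\in(\mathbb Z/N)^\times}\phi(j)\zeta_N^{-bj}\in\mathcal O.$$
By Fourier inversion, some value $\hat\phi(b_0)$ is a unit. Frobenius multiplies every value by $\phi(p)^{-1}$, so the ratios $\hat\phi(b)/\hat\phi(b_0)$ lie in $\mathbb Z_p$. Define
$$\mathfrak u=\sum_{a\in(\mathbb Z/N)^\times}\ \sum_{b\in\mathbb Z/N^2}\phi(a)^{-1}\frac{\hat\phi(b)}{\hat\phi(b_0)}\;g_{(a/N,\,b/N^2)}.$$
It has the following properties.

- If $k\in\mathrm{GL}_2(\mathbb Z/N^2)$ preserves the line spanned by $(0,1/N^2)$, a change of variables gives $k\mathfrak u=\phi(\det k)\mathfrak u$. So $\mathfrak u$ lives on $Y_{\mathbb Q(\mu_{N^2})}$, the diamond operators fix it, and the Galois group acts on it by $\phi$.
- Its coefficients sum to zero, and each $(g_w/g_{w'})^{2N^2}$ is a true unit of level $N^2$ [KL, Ch. 2, §1]. The cover $Y(N^2)\to Y_{\mathbb Q(\mu_{N^2})}$ has degree prime to $p$. So $\mathfrak u$ is a $\mathbb Z_p$-combination of true units on $Y_{\mathbb Q(\mu_{N^2})}$ with $q$-expansions in $\mathcal O((q))^\times$.
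- $T_\ell\mathfrak u=(\ell+1)\mathfrak u$, because $T_\ell g_w=g_{\ell w}+\ell g_w$.

Moreover, (4.1) and Fourier inversion give
$$-\frac{\hat\phi(b_0)}2\,d\log\mathfrak u=\sum_{(ij,N)=1}\phi(j)\phi(i)^{-1}\,i\,q^{ij}\,\frac{dq}q\equiv f_N\frac{dq}q\pmod p.\tag{5.2}$$
The congruence follows from the shape of $E[p]^{ss}$ together with $a_p\equiv\phi(p)$. Let $[\mathfrak u]\in H$ be the Kummer class of $\mathfrak u$.

**Lemma 5.1.1.** *The image of $[\mathfrak u]$ in $H/p$ is a nonzero element of $E[p]$.*

*Proof.* Choose a true unit $\mathfrak u_0$ as above that is congruent to $\mathfrak u$ modulo $p$. By (5.2) and the $q$-expansion principle, $d\log\mathfrak u_0$ reduces to a nonzero holomorphic differential on the special fibre of $X_{\mathcal O}$. Its residues vanish, so $\mathrm{div}(\mathfrak u_0)=p\,\mathfrak d$ for a cuspidal divisor $\mathfrak d$. Up to sign, $[\mathfrak u]\bmod p$ is the class $Q\in J(\mathcal O)[p]$ of $\mathfrak d$.

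By [Se, Prop. 10], the map $\frac1p\mathrm{div}(g)\mapsto d\log g$ identifies $J(\overline{\mathbb F}_p)[p]$ with the holomorphic differentials fixed by the Cartier operator. In particular, nonzero points with proportional differentials generate the same group.

The reduction $\bar Q$ corresponds to a nonzero multiple of $\bar f_N\,dq/q$. Since $p>2$, the sequence $0\to E\to J\to J/E\to0$ extends to an exact sequence of abelian schemes over $\mathbb Z_p$ [BLR, §7.5, Thm. 4]. A point of order $p$ on the ordinary curve $E_{\overline{\mathbb F}_p}$ is thus nonzero in $J$. Its differential is a pullback from $E$, so it too is a multiple of $\bar f_N\,dq/q$.

Hence $0\ne\bar Q\in E(\overline{\mathbb F}_p)$. The image of $Q$ in $(J/E)(\mathcal O)$ is then a $p$-torsion point that reduces to zero. It vanishes, because $\mathcal O$ is unramified and $p>2$. ∎

Below, $T^-$ denotes the $(-1)$-eigenspace of complex conjugation on $T$. If $t$ generates $T^-$, then $t\cdot\delta_E^+\in\mathbb Z_p^\times$.

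### 5.2. Proof of Theorem B for odd $\phi$

Here $U=\mathbb Z_p(\phi)$, and $1\mapsto[\mathfrak u]$ is a Galois-equivariant map $j:U\to H$. By Proposition 4.3.1 and (5.1),
$$\partial Z_Y([\mathfrak u])=\Theta(\partial[\mathfrak u]\otimes1)=\partial j_*x.$$
So $Z_Y([\mathfrak u])-j_*x$ lies in $\mathbf H^1(T_pJ)$. It is killed by $T_\ell-\ell-1$, which is injective there. Hence
$$Z_Y([\mathfrak u])=j_*x.\tag{5.3}$$

By Lemma 5.1.1, $[\mathfrak u]\equiv t\pmod{pH}$ for a generator $t$ of $T^-$. Put $z=Z_Y(t)$.

We claim that $z\in\mathbf H^1(T)$. By Hecke equivariance, $z$ lies rationally in the cohomology of the $f$-isotypic part of $J$, which is isogenous to a power of $E$. If $\pi':J\to E$ vanishes on $E$, then $\pi'z=0$, by Theorem 4.4.1 and the injectivity of $\mathrm{Col}$. So the image of $z$ in $\mathbf H^1(H/T)$ is killed by a power of $p$, and is therefore zero.

Since $\pi|_E$ is multiplication by a nonzero integer, Theorem 4.4.1 gives part (2). By (5.3), $\bar z=j_*\bar x$ in $\mathbf H^1(H/p)$. The group $\mathbf H^1(E[p])$ injects into $\mathbf H^1(H/p)$, so part (3) follows. ∎

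### 5.3. Proof of Theorem B for even $\phi$

Here $U=\mathbb Z_p(\varepsilon\phi^{-1})$. Write $H_1(Y)=H_1(Y(\mathbb C),\mathbb Z_p)$. Pairing with $[\mathfrak u]$ gives a Galois-equivariant map
$$D:H_1(Y)\to U.$$
It is invariant under the diamond operators, and $D\circ T_\ell=(\ell+1)D$.

Put $\mathcal H_0=\ker\partial=\varprojlim H_1(X(M))$ and $\mathcal H_0^\circ=\mathcal H_0\cap\mathcal H^\circ$. Each transition map has ramification index $p$ at every cusp, so the loops around the cusps contribute nothing to the limit. Thus $\mathcal H_0=\varprojlim H_1(Y(M))$, and $\mathrm{pr}$ lifts to a map
$$\mathrm{pr}:\mathcal H_0\to H_1(Y)\otimes\Lambda(\kappa)$$
that still satisfies (4.4). For $\gamma\in\mathcal H_0^\circ$ we now regard $\gamma_Y$ as an element of $H_1(Y)$.

If $\mathcal M$ is an inverse limit of permutation modules over $\mathbb Z_p$, then $\mathrm H^0(\mathcal M(1))=0$. This applies to $\mathcal C$, and to $\mathrm{coker}\,\partial$, which is the module on the set of components. It follows that
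$$\mathrm H^1(\mathcal H_0(1))=\ker\bigl(\mathrm H^1(\mathcal H(1))\to\mathrm H^1(\mathcal C(1))\bigr).$$
By Proposition 4.3.1, $Z$ maps $\mathcal H_0$ into this group. We may therefore define
$$G:\mathcal H_0^\circ\to\mathbf H^1(U),\qquad G(\gamma)=D_*\,\mathrm{pr}_*\,Z(\gamma).$$

**Proposition 5.3.1.** *For all $\gamma\in\mathcal H_0^\circ$ we have $G(\gamma)=D(\gamma_Y)\,x$. Moreover, $\mathcal H_0^\circ\to T_pJ$ is surjective.*

*Proof. Step 1: descent to $Y$.* The Hochschild–Serre sequence for the tower gives
$$H_2(\Delta^\circ,\mathbb Z_p)\to(\mathcal H_0^\circ)_{\Delta^\circ}\to H_1(Y)\to H_1(\Delta^\circ,\mathbb Z_p)\to0.\tag{5.4}$$
The two outer groups are finite by Lazard's comparison theorem [La], since $\mathfrak{sl}_2$ has no homology in degrees $1$ and $2$. The map $G$ is continuous and $\Delta^\circ$-invariant. So there is a unique linear map
$$G_Y:H_1(Y)\to\mathbf H^1(U)[1/p]\qquad\text{with}\qquad G(\gamma)=G_Y(\gamma_Y).$$
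The operator $T_\ell'$ of §4.4 satisfies $G\circ T_\ell'=(\ell+1)G$. Hence $G_Y\circ T_\ell=(\ell+1)G_Y$.

It suffices to show that $G_Y-D(\cdot)\,x$ kills the loops around the cusps. For then it factors through $T_pJ/(T_\ell-\ell-1)$, which is finite, so it vanishes. This proves the formula, as $\mathbf H^1(U)$ has no $p$-torsion.

*Step 2: loops from paths.* Let $n\in\Delta^\circ$ be the element $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of the factor $\mathrm{SL}_2(\mathbb Z_p)$. Let $C'\subset\varprojlim C_M$ be the set of cusps fixed by $n$, that is, those with $\nu\circ(n-1)=0$. It is stable under $\mathcal G^2$.

The group $\mathrm{SL}_2(\mathbb Z_p)$ is transitive on the $p$-parts of the maps $\nu$. So every cusp of $X$ lifts to a point of $C'$, on any prescribed component. Put
$$\mathcal C'=\mathbb Z_p[[C']],\qquad\mathcal H'=\partial^{-1}(\mathcal C').$$
Then $n-1$ maps $\mathcal H'$ into $\mathcal H_0$.

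Let $\tilde y\in C'$ lie over the cusp $y$ of $X$, on the component labelled $a$. The pro-$p$ part of the inertia group of $\tilde y$ in $\Delta$ is canonically $\mathbb Z_p(1)$, and it contains $n$. The loop around $y$ gives a map $\mathbb Z_p(1)\to H_1(Y)$. Define $\mathrm{lp}(\tilde y)$ to be the image of $n$ under this map, tensored with $-\kappa(a)$. This extends to a continuous map
$$\mathrm{lp}:\mathcal C'\to H_1(Y)\otimes\Lambda(\kappa).$$
It commutes with the Galois group and with the scalars, because both commute with $n$. We claim that
$$\mathrm{pr}((n-1)\delta)=\mathrm{lp}(\partial\delta)\qquad(\delta\in\mathcal H').\tag{5.5}$$

To see this, work at level $M=N^2p^r$. Truncate $\delta$ to a chain $\delta'$ in $Y(M)$ that stops at a point $y'$ close to each cusp $\tilde y$ of $\partial\delta$. Near $\tilde y$ the element $n$ is a rotation. So $(n-1)\delta'$ becomes a cycle after we subtract small arcs from $y'$ to $ny'$, with the multiplicities given by $\partial\delta$.

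Now project to $Y$. The chains $n\delta'$ and $\delta'$ cancel, and each arc becomes the multiple of the loop around $y$ that corresponds to $n$. The choices made change the cycle by loops around cusps of $X(M)$, whose images in $H_1(Y)$ are divisible by $p^r$. Letting $r\to\infty$ proves (5.5).

*Step 3: the value on loops.* Let $\delta\in\mathcal H'\cap\mathcal H^\circ$. By Proposition 4.3.1, $\partial Z(\delta)=\Theta\,\partial\delta$, and this class comes from $\mathcal C'$. Since $C'$ meets every component, $\mathcal H/\mathcal H'\simeq\mathcal C/\mathcal C'$. So $Z(\delta)$ comes from a class $Z'\in\mathrm H^1(\mathcal H'(1))$. As $\mathrm H^0((\mathcal C/\mathcal C')(1))=0$, the equality $\partial Z'=\Theta\,\partial\delta$ holds in $\mathrm H^1(\mathcal C'(1))$.

Because $Z$ commutes with $n$, the class $Z((n-1)\delta)$ is the image of $Z'$ under $n-1:\mathcal H'\to\mathcal H_0$. The map $D\circ\mathrm{lp}:\mathcal C'\to U\otimes\Lambda(\kappa)$ is $\mathcal G^2$-equivariant. So (5.5) and (5.1) give
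$$G_Y(\mathrm{lp}(\partial\delta))=G((n-1)\delta)=(D\circ\mathrm{lp})_*(\Theta\,\partial\delta)=D(\mathrm{lp}(\partial\delta))\,x.$$

It remains to produce every loop. Lift a cusp $y$ of $X$ to $\tilde y\in C'$ on the standard component. Take $a\in\mathcal G$ with $a\equiv1\pmod{N^2}$ and $\varepsilon(a)=1+p$. The element $(a^{-1},a)=(a^{-1},a^{-1})(1,a^2)$ preserves each component. So there is a $\delta$ as above with
$$\partial\delta=(a^{-1},a)\tilde y-\tilde y.$$
The diamond operator of $a$ on $Y$ is trivial. The Galois element $a^2$ fixes $y$ and multiplies its loop by $(1+p)^2$. Hence
$$\mathrm{lp}(\partial\delta)=\bigl((1+p)^2-1\bigr)\,\mathrm{lp}(\tilde y),$$
which is a nonzero multiple of the loop around $y$. By Step 1, the first assertion follows.

Finally, $H_1(\Delta^\circ,\mathbb Z_p)$ is generated by the class of $n$, so the loops surject onto it. The second assertion now follows from (5.4). ∎

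We can now finish the proof of Theorem B. By Lemma 5.1.1, the reduction of $D$ modulo $p$ factors as
$$H_1(Y)\to T_pJ\xrightarrow{\ \pi\ }T\to E[p]\xrightarrow{\ \bar D\ }U/p,$$
where $\bar D$ is the Weil pairing with a nonzero point. Choose $\gamma\in\mathcal H_0^\circ$ such that $\pi\gamma_Y$ generates $T^-$. Since $U$ is odd and $\bar D$ is surjective, $D(\gamma_Y)$ is a unit. Scale $\gamma$ so that $D(\gamma_Y)=1$, and put
$$z=\pi_*\,\mathrm{pr}_*\,Z(\gamma)\in\mathbf H^1(T).$$
Theorem 4.4.1 gives part (2). Proposition 5.3.1 gives $\bar D_*\bar z=\bar x$, which is part (3). ∎

## 6. Mazur's main conjecture

*Proof of Theorem A.* By Theorem 3.2.1(b), we may assume that $E$ is the curve of Theorem B. Let $z$, $x$, $h_E$ and $h_\theta$ be as in that theorem.

*Step 1.* Put $\mathbf R_1=\mathbf R(U,x)$ and $\mathbf R_2=\mathbf R(\mathbb Z_p(\theta))$. By Theorem 3.3.1 we have $\mu(\mathcal L_\theta)=0$, so $h_\theta\mathcal L_\theta\not\equiv0\pmod p$. By the same theorem, both complexes have cohomology finitely generated over $\mathbb Z_p$, and
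$$\mathrm{ch}\,\mathbf R_1\cdot\mathrm{ch}\,\mathbf R_2=(h_\theta\mathcal L_\theta)^{-1}(\mathcal L_\theta)=(h_\theta)^{-1}.$$

*Step 2.* By Theorem B(3), the reductions modulo $p$ of $\mathbf R_1$, $\mathbf R(T,z)$ and $\mathbf R_2$ form an exact triangle. They occur in this order if $\phi$ is odd, and in the reverse order if $\phi$ is even. By Lemma 3.1.1, the cohomology of $\mathbf R(T,z)$ is finitely generated over $\mathbb Z_p$, so $z\ne0$. The lemma also gives
$$\mu(\mathrm{ch}\,\mathbf R(T,z))=0,\qquad\lambda(\mathrm{ch}\,\mathbf R(T,z))=-\lambda(h_\theta)=-\lambda(h_E).$$

*Step 3.* By (3.2) and Theorem B(2),
$$\mathrm{ch}\,\mathbf R(T,z)=\mathrm{ch}\,\mathfrak X(E)\cdot\bigl(h_E\,\mathcal L_p(E)\bigr)^{-1}.$$
Since $\mu(h_E)=0$, Step 2 shows that $\mathrm{ch}\,\mathfrak X(E)$ and $\mathcal L_p(E)$ have the same $\mu$-invariant and the same $\lambda$-invariant. By Theorem 3.2.1(a), the first divides the second in $\Lambda[1/p]$. Hence $\mathrm{ch}\,\mathfrak X(E)=(\mathcal L_p(E))$. ∎
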